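\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\wto}{\rightharpoonup}

\title{Negative elastic materials from bubbles in soft solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that gas bubbles in a soft elastic material can generate negative elastic materials, and in fact arbitrary ones. A cloud of bubbles of any shape homogenises to a fluid with a dispersive bulk modulus. For smooth bubbles, this modulus is lossless on some frequency interval only if the bubbles are balls. We then place droplets of the bubbly material in any fixed isotropic solid, at an arbitrarily small volume fraction. Prescribe finitely many real frequencies and, at each of them, a real symmetric elasticity tensor and density, subject to well-posedness but to no sign condition. We construct lossless composites of this kind whose scattered fields converge to those of the prescribed media. This solves the realisation problem raised by Li, Liu and Zou.

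\medskip
\noindent{\bf Keywords:} Minnaert resonance, bubbly elastic medium, homogenisation, negative elastic materials.

\noindent{\bf 2020 Mathematics Subject Classification:} 35B27, 35B34, 74J20, 74Q15
\end{abstract}

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength far larger than its size \cite{M,AFG}. A dilute cloud of bubbles therefore changes the effective compressibility of the liquid, and can make it negative. This mechanism is well understood \cite{CMPT,AZ,ACCS}, and it underlies the mathematical construction of acoustic metamaterials \cite{AFL}.

The resonance survives if the liquid is replaced by a soft solid \cite{MBT}, in which bubbles can be held in place \cite{Ler}. Li, Liu and Zou \cite{LLZ} analysed one such bubble. They obtained approximate resonances for general shapes and exact ones for radial shapes. They left open the case of many bubbles and the question that motivated their work: can bubbly elastic media realise \emph{negative elastic materials}? Such materials are a hypothesis in the theory of anomalous localised resonance in elasticity; see, for example, \cite{DLL}. Subsequent work on elastic and viscous resonators \cite{CGLL,LX,LS,AFJL} concerns one or finitely many inclusions. Negative effective \emph{density} has a rigorous theory \cite{Zh,AGMR}. Negative elastic \emph{moduli} have been predicted by effective medium approximations and computations \cite{GU,Ding,WLZ}, but we know of no convergence theorem that produces them from bubbles. Realisability theorems are available for positive static elasticity \cite{MC,CS}, for discrete spring--mass networks \cite{MS}, and for electromagnetic laminates made of given negative metamaterials \cite{Mi10}.

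In this paper we answer the question affirmatively in three dimensions. We first determine the effective bulk modulus of a cloud of bubbles of arbitrary shape (Theorem \ref{thm:cloud}), and show that only spherical bubbles give a lossless frequency band (Theorem \ref{thm:ball}). Our main result is Theorem \ref{thm:main}. It states that droplets of the bubbly material turn any given isotropic solid into \emph{any} well-posed medium with real symmetric elasticity tensor and density. The target may be negative definite, indefinite, anisotropic and inhomogeneous, and it may be prescribed independently at finitely many frequencies. All constituents are positive and lossless, the host solid is fixed, and the scattered fields converge at the prescribed real frequencies.

There are three difficulties. First, the shear wavelength is comparable to the size of a bubble, so a bubble is not a quasi-static scatterer. We use a variational argument at the critical scaling of Cioranescu and Murat \cite{CM}. Second, a bubble cloud supplies one scalar, whereas the target has $21+6$ components. We enclose the cloud in droplets, as proposed for negative bulk modulus in \cite{Ding}, and combine $27$ fixed droplet shapes in one laminate. The use of lamination to reach arbitrary tensors follows Milton \cite{Mi10}, and the density is controlled by the mechanism of \cite{Zh,AGMR}. Third, energy methods fail at a real frequency. We homogenise at imaginary frequencies and return to the real axis through the spectral measures.

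Section 2 formulates the problem. Section 3 fixes the scaling and collects auxiliary results. Section 4 treats the bubble cloud, Section 5 proves the realisation theorem, and Section 6 discusses its scope.

\section{Mathematical setup}

Let $\Sym$ be the space of real symmetric $3\times3$ matrices, with inner product $E:E'$ and identity matrix $\bI$. Write $e(u)$ for the symmetric gradient. An \emph{elasticity tensor} is a self-adjoint linear map of $\Sym$, of any sign. These tensors form a space of dimension $21$. For $b\in\Sym$ we set $(b\otimes b)E=(b:E)b$. The \emph{host} is an arbitrary fixed isotropic solid, with density $\rho_0>0$ and
\[
C_0E=\lambda_0(\tr E)\bI+2\mu_0E,\qquad \mu_0>0,\quad 3\lambda_0+2\mu_0>0 .
\]

Fix a ball $B$ and a nonempty open set $\Omega\Subset B$. A \emph{bubbly composite} consists of droplets $P\Subset B$ and bubbles $D\Subset P$. Each of these is a finite union of Lipschitz domains with disjoint closures and connected complements. The host fills $\R^3\setminus P$, a soft isotropic solid fills $P\setminus D$, and a gas with bulk modulus $\kappa_b$ and density $\rho_b$ fills $D$. Let $C$ and $\rho$ be the resulting piecewise constant coefficients. An incident wave $u^i$ is an entire solution of the host equation at frequency $\omega>0$. As in \cite{LLZ}, the displacement $u$ and the gas pressure $p$ satisfy
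\begin{equation}\label{eq:sys}
\begin{cases}
\dv(Ce(u))+\omega^2\rho u=0 &\text{in }\R^3\setminus\overline D,\\
\Delta p+\omega^2\rho_b\kappa_b^{-1}p=0&\text{in }D,\\
u\cdot\nu=(\rho_b\omega^2)^{-1}\partial_\nu p,\quad (Ce(u))\nu=-p\nu&\text{on }\partial D,\\
u-u^i\ \text{is outgoing},
\end{cases}
\end{equation}
where $\nu$ is the outward normal of $D$. The first equation is meant weakly, so it includes the transmission conditions on $\partial P$.

Put $z=\omega^2$, and $u=\nabla p/(\rho_bz)$ in $D$. The equations in $B$, with zero boundary values, then correspond to the form
\begin{equation}\label{eq:F}
F(u;z)=\int_{B\setminus D}Ce(u):e(u)+\kappa_b\int_D(\dv u)^2-z\int_B\rho|u|^2
\end{equation}
on the fields $u\in H(\dv;B)$ that are $H^1$ in $B\setminus\overline D$ and vanish on $\partial B$. By Korn's inequality, $F(\cdot\,;0)$ defines a self-adjoint operator $\mathcal H\ge0$ in $L^2(B,\rho\,dx)$. Its spectrum in $(0,\infty)$ is discrete. Indeed, fields orthogonal to $\ker\mathcal H$ are gradients in $D$, and on such fields the form domain embeds compactly in $L^2$, by the Neumann problem in $D$.

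Let $H=B\setminus\overline P$. The \emph{response} of the composite is the operator on $L^2(B)$
\[
G(z)=\one_H(\mathcal H-z)^{-1}\rho_0^{-1}\one_H .
\]
It maps a force on the host to the displacement of the host. For $z<0$ and real $f$, we have $G(z)f=\one_Hu$, where $u$ minimises $F(u;z)-2\int_Hf\cdot u$. By the spectral theorem,
\begin{equation}\label{eq:St}
\langle G(z)f,f\rangle=\int_{[0,\infty)}\frac{d\sigma_f(t)}{t-z},\qquad \sigma_f\ge0,\quad \sigma_f([0,\infty))\le\rho_0^{-1}\|f\|^2 .
\end{equation}

For bounded coefficients $C$ and $\rho$, with $\rho$ matrix valued, let
\[
\Lc[C,\rho,z]:H^1_0(B)\to H^{-1}(B),\qquad u\mapsto-\dv(Ce(u))-z\rho u .
\]
A \emph{target} is a bounded measurable field $(C_*,\rho_*)$ of real elasticity tensors and real symmetric matrices that equals $(C_0,\rho_0\bI)$ outside $\Omega$. It is \emph{well posed at $\omega$} if $\Lc[C_*,\rho_*,\omega^2]$ is an isomorphism. Its scattering problem is $\dv(C_*e(u))+\omega^2\rho_*u=0$ in $\R^3$, with $u\in H^1_{\rm loc}$ and $u-u^i$ outgoing.

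\section{Medium configuration and auxiliary results}

\subsection{The medium configuration}
Fix positive constants $\lambda_e,\mu_e,\rho_e,\kappa,\rho_g$, and let $a\to0$. The soft solid has Lam\'e constants $(\lambda_e,a^2\mu_e)$ and density $\rho_e$. The gas has $\kappa_b=a^2\kappa$ and $\rho_b=a^2\rho_g$. This is the regime of \cite{LLZ}, with density contrast of order $a^2$.

Let $D_1,\dots,D_M$ be bounded Lipschitz domains that contain the origin and have connected complements. The bubbles are $D^j=x_j+aD_{i(j)}$. For fixed $P$ we assume that
\begin{equation}\label{eq:conf}
|x_j-x_k|\ge ca^{1/3}\ \ (j\ne k),\qquad \operatorname{dist}(x_j,\partial P)\ge ca^{1/3},\qquad a\sum_{j:\,i(j)=i}\delta_{x_j}\wto n_i\,dx,
\end{equation}
where $c>0$ is fixed and $n_i\in L^\infty(P)$. No periodicity is required. Any nonnegative $n_i$ that are constant on each droplet can be obtained by placing the $x_j$ on grids. The gas has volume $O(a^2)$.

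Fix $\eta\in(0,1)$. A family of operators $(G(z))_{z<0}$ on $L^2(B)$ is \emph{attainable} if it is the weak limit, for every $z<0$, of the responses of a sequence of composites with spherical bubbles, $a\to0$, $P\subset\Omega$ and $|P|\le\eta|\Omega|$.

\subsection{Auxiliary results}
Let $X=H^7_0(B)$, and let $\|\cdot\|_*$ be the operator norm from $X$ to its dual $X'$.

\begin{lem}\label{lem:real}
{\rm(i)} If a sequence of attainable families converges weakly for each $z<0$, then its limit is attainable.

{\rm(ii)} Let the responses $G_n(z)$ of composites converge weakly to $G(z)$ for $z<0$. Then $G$ extends analytically to $\C\setminus[0,\infty)$, and the convergence holds there. Suppose that $G$ continues analytically across an open interval $J\subset(0,\infty)$ and is self-adjoint on $J$. Then
\[
\int_I\|G_n(z)-G(z)\|_*^{1/2}\,dz\to0\qquad\text{for every compact interval }I\subset J .
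\]
\end{lem}
\begin{proof}
By \eqref{eq:St}, responses are analytic and uniformly locally bounded on $\C\setminus[0,\infty)$. Convergence can thus be tested on countably many $f$ and $z$, and a diagonal argument gives (i). Vitali's theorem gives the first assertion of (ii).

Fix $f$. The measures $\sigma_{n,f}$ converge vaguely to the measure $\sigma_f$ that represents $\langle Gf,f\rangle$, and $\sigma_f(J)=0$ by Stieltjes inversion. Take $\chi\in C_c(J)$ with $0\le\chi\le1$ and $\chi=1$ near $I$. The transform of $(1-\chi)\sigma_{n,f}$ converges to $\langle Gf,f\rangle$ uniformly on $I$. The measure $\chi\sigma_{n,f}$ is a finite sum of atoms, and its mass tends to zero. Boole's identity \cite{Lo} states that, for $c_k>0$ and real $t_k$,
\[
\Big|\Big\{z\in\R:\Big|\sum_k\frac{c_k}{t_k-z}\Big|>y\Big\}\Big|=\frac2y\sum_kc_k .
\]
Hence $\int_I|\langle(G_n-G)f,f\rangle|^{1/2}dz$ tends to zero and is bounded by a fixed multiple of $\|f\|$.

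Choose a real orthonormal basis $(f_i)$ of $L^2(B)$ such that $(\alpha_if_i)$ is an orthonormal basis of $X$. By Weyl's law $\alpha_i=O(i^{-7/3})$, so $\sum\alpha_i^{1/2}<\infty$. Moreover
\[
\|G_n-G\|_*^{1/2}\le\sum_{i,j}(\alpha_i\alpha_j)^{1/2}|\langle(G_n-G)f_i,f_j\rangle|^{1/2}.
\]
Polarisation and dominated convergence finish the proof.
\end{proof}

Let $\mathcal S$ be the class of nonempty finite sums $\gamma(z)=\sum_ic_i/(\tau_i-z)$ with $c_i,\tau_i>0$.

\begin{lem}\label{lem:int}
Given distinct $z_1,\dots,z_L>0$ and values $y_l\in\R\cup\{\infty\}$, there is $\gamma\in\mathcal S$ with $\gamma(z_l)=y_l$ for all $l$. Here the value $\infty$ means a pole.
\end{lem}
\begin{proof}
Put a pole at each $z_l$ with $y_l=\infty$. It remains to reach arbitrary finite values at the other points. Consider the positive combinations of the vectors $((\tau-z_l)^{-1})_l$, where $\tau>0$ differs from all the $z_l$. They form a convex cone. Letting $\tau\to z_l$ from either side shows that its closure contains both directions of every coordinate axis. A dense convex subset of a Euclidean space is the whole space.
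\end{proof}

For $\xi\ne0$ define $N_\xi:\R^3\to\Sym$ by $N_\xi p=\frac12(\xi\otimes p+p\otimes\xi)$, and set
\[
\Gamma(\xi)=N_\xi(N_\xi^TC_0N_\xi)^{-1}N_\xi^T,\qquad N=N_{e_3},\qquad\Gamma=\Gamma(e_3).
\]
Call $C$ \emph{regular} if $N^TCN$ is invertible. Regular tensors are dense and include all definite tensors. Since $\det(\Id+(C-C_0)\Gamma)=\det(N^TCN)/\det(N^TC_0N)$, for regular $C$ we may define
\begin{equation}\label{eq:W}
W(C)=(\Id+(C-C_0)\Gamma)^{-1}(C-C_0),\qquad\text{so that}\quad C=C_0+(\Id-W(C)\Gamma)^{-1}W(C).
\end{equation}
The tensor $W(C)$ is self-adjoint. We have
\[
W(C')-W(C)=(\Id+(C'-C_0)\Gamma)^{-1}(C'-C)(\Id+\Gamma(C-C_0))^{-1}.
\]
When both tensors are regular, the Sherman--Morrison formula therefore gives
\begin{equation}\label{eq:rank}
W\Big(C+\frac{b\otimes b}{\beta}\Big)=W(C)+\frac{b'\otimes b'}{\beta+b:\Gamma b'},\qquad b'=(\Id+(C-C_0)\Gamma)^{-1}b .
\end{equation}

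We use the classical lamination theorem \cite{FM}, \cite[Chapter 9]{Mi02}.

\begin{lem}\label{lem:lam}
Repeat positive definite tensors $C_1,\dots,C_m$ periodically in layers of equal thickness orthogonal to $e_3$. As the period tends to zero, the coefficients $H$-converge to the positive definite tensor $C$ with $W(C)=\frac1m\sum_jW(C_j)$. Equivalently, $CE=\frac1m\sum_jC_jE_j$, where $E_j=E+Np_j$, $\sum_jp_j=0$, and $N^TC_jE_j$ is independent of $j$.
\end{lem}

Let $Y=(-\frac12,\frac12)^3$, and let $Q\Subset Y$ be an ellipsoid or a rectangular box. The perforated cell has the positive definite effective tensor
\begin{equation}\label{eq:CQ}
C^QE:E=\min_{v\in H^1_{\rm per}(Y)}\int_{Y\setminus Q}C_0(E+e(v)):(E+e(v)).
\end{equation}
Set $b_Q=(C_0-C^Q)C_0^{-1}\bI$ and $b_Q'=(\Id+(C^Q-C_0)\Gamma)^{-1}b_Q$.

\begin{lem}\label{lem:ell}
There are ellipsoids $Q_1,\dots,Q_{21}\Subset Y$ of volume less than $\eta$ such that the tensors $b'_{Q_j}\otimes b'_{Q_j}$ form a basis of the space of elasticity tensors.
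\end{lem}
\begin{proof}
For traceless $A\in\Sym$, let $\mathcal E$ be the image of the unit ball under $e^A$, and let $Q=\delta\mathcal E$. Rescaling \eqref{eq:CQ} gives
\[
\delta^{-3}(C_0-C^Q)E:E=|\mathcal E|\,C_0E:E+\max_{v\ \rm periodic}\Big\{2\int_{\partial\mathcal E}(C_0E)\nu\cdot v-\int_{\delta^{-1}Y\setminus\mathcal E}C_0e(v):e(v)\Big\}.
\]
Any compactly supported field is admissible for small $\delta$. The maximisers have bounded energy, so by Korn's inequality they have locally weakly convergent subsequences, modulo rigid motions. Compactly supported fields are dense, modulo rigid motions, in the energy space of $\R^3\setminus\mathcal E$. Thus the maximum converges to that of the exterior problem.

By Eshelby's theorem \cite{Es}, the exterior maximiser extends affinely to $\mathcal E$, with $E+e(v)=(\Id-\Gamma_AC_0)^{-1}E$ there. Here $\Gamma_A$ is the mean of $\Gamma(e^{-A}\xi)$ over $|\xi|=1$. It follows that $|Q|^{-1}(C_0-C^Q)\to(C_0^{-1}-\Gamma_A)^{-1}$, and hence
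\[
|Q|^{-1}b_Q'\to b(A):=(\Id-C_0\Gamma_A)^{-1}\bI\qquad(\delta\to0).
\]
For $|\xi|=1$ we have $\Gamma(\xi)\bI=\xi\otimes\xi/(\lambda_0+2\mu_0)$. The mean of $(\xi\cdot A\xi)\,\xi\otimes\xi$ is $2A/15$. Therefore
\[
b(0)=\frac{3(\lambda_0+2\mu_0)}{4\mu_0}\,\bI,\qquad \frac{d}{dt}\Big|_{t=0}\Gamma_{tA}\bI=-\frac{2A}{5(\lambda_0+2\mu_0)} .
\]
The invertible isotropic maps $C_0$ and $\Id-C_0\Gamma_0$ act as nonzero scalars on traceless matrices. So the derivative of $b$ at $0$ is a nonzero multiple of $A\mapsto A$, and the matrices $t\,b(A)$, $t>0$, cover an open subset of $\Sym$. No nonzero quadratic form vanishes on an open set. Thus the tensors $b(A)\otimes b(A)$ span the whole space. Choose a basis among them and take $\delta$ small.
\end{proof}

\section{The effective bulk modulus of a bubble cloud}

Let $z=-s<0$. For a field outside $D_i$, write $\Phi(v)=\int_{\partial D_i}v\cdot\nu$ and
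\[
\mathcal E_i(v)=\int_{\R^3\setminus D_i}\big(2\mu_e|e(v)|^2+s\rho_e|v|^2\big)+\frac{\kappa}{|D_i|}\Phi(v)^2 .
\]
The dynamic stiffness of one bubble is
\begin{equation}\label{eq:m}
m_i(z)=\min\{\mathcal E_i(v):v\in H^1(\R^3\setminus\overline{D_i}),\ \dv v=0,\ \Phi(v)=1\}.
\end{equation}

\begin{thm}\label{thm:cloud}
Fix $P$ and assume \eqref{eq:conf}. Let $z<0$ and $f\in L^2(B)$, and let $u_a$ minimise $F(u;z)-2\int_{B\setminus D}f\cdot u$. Define $K$ in $P$ by
\begin{equation}\label{eq:K}
\frac1{K(x,z)}=\frac1{\lambda_e}+\sum_{i=1}^M\frac{n_i(x)}{m_i(z)} .
\end{equation}
Then $\one_{B\setminus D}u_a$ converges weakly in $L^2(B)$ to the minimiser of $F_P(u;z)-2\int_Bf\cdot u$, where
\[
F_P(u;z)=\int_H\big(C_0e(u):e(u)-z\rho_0|u|^2\big)+\int_P\big(K(\dv u)^2-z\rho_e|u|^2\big).
\]
This minimum is taken over the space $V_P$ of fields in $H(\dv;B)$ that are $H^1$ in $H$ and vanish on $\partial B$.
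\end{thm}

\begin{proof}
Write $\gamma=\sum_in_i/m_i$ and $F_a=F(\cdot\,;z)$. We use Bogovskii's operator, a bounded linear right inverse of the divergence from mean-zero $L^2$ functions to $H^1_0$ fields on a bounded Lipschitz domain \cite[Section III.3]{Ga}.

\emph{Step 1. Two approximations of $m_i$.} Let $R$ be large. Define $m_i^R$ as in \eqref{eq:m}, but integrate only over $\{|y|<R\}\setminus D_i$, drop the constraint $\dv v=0$, and add $R\int(\dv v)^2$. Then $m_i^R$ increases with $R$ and is at most $m_i$. By Korn's inequality, almost minimisers have a subsequence that converges weakly in $H^1_{\rm loc}$ to a field admissible in \eqref{eq:m}. Hence $m_i^R\to m_i$.

Next, the infimum \eqref{eq:m} is unchanged if we require $v$ to equal $v_0=y/(4\pi|y|^3)$ outside a compact set. To see this, cut off $v-v_0$ in the annulus $R<|y|<2R$. The resulting divergence has mean zero, and we remove it by Bogovskii's operator. By scaling, the correction has $H^1$ norm $O(\|v-v_0\|_{L^2(|y|>R)})$, which tends to zero.

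\emph{Step 2. Lower bound.} Let $u_a$ be any sequence with $F_a(u_a)$ bounded and $\one_{B\setminus D}u_a\wto u$. Put $V_j=\int_{D^j}\dv u_a$ and $P_a=P\setminus\bigcup_jB(x_j,Ra)$. Near $x_j$ write $u_a(x)=a^{-2}v((x-x_j)/a)$, so that $\Phi(v)=V_j$. The definition of $m_i^R$ and Jensen's inequality in the gas give
\begin{equation}\label{eq:low}
\begin{split}
F_a(u_a)\ge{}&\int_H\big(C_0e(u_a):e(u_a)+s\rho_0|u_a|^2\big)+s\rho_e\int_{P_a}|u_a|^2\\
&+(\lambda_e-Ra^2)\int_{P\setminus D}(\dv u_a)^2+\frac1a\sum_jm^R_{i(j)}V_j^2 .
\end{split}
\end{equation}
Since $|P\setminus P_a|\to0$, the first line is lower semicontinuous along the sequence.

Let $q\in C_c^\infty(B)$. Modify $q$ within distance $O(a)$ of each bubble to obtain $q_a$ with $q_a=q(x_j)$ on $D^j$, with bounded gradient, and with $q_a\to q$ in $H^1$. Then
\[
-\int_{B\setminus D}u_a\cdot\nabla q_a=\int_{B\setminus D}q_a\dv u_a+\sum_jq(x_j)V_j .
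\]
By \eqref{eq:low}, \eqref{eq:conf} and the Cauchy--Schwarz inequality, $|\int u\cdot\nabla q|$ is bounded by a fixed multiple of $\|q\|_{L^2}$. Hence $u\in V_P$. For $q\in C_c^\infty(P)$, Young's inequality in the same identity shows that the lower limit of the second line of \eqref{eq:low} is at least
\[
2\int_Pq\dv u-\int_P\Big(\frac1{\lambda_e}+\sum_i\frac{n_i}{m_i^R}\Big)q^2 .
\]
Take the supremum over $q$ and then let $R\to\infty$. This gives $\liminf F_a(u_a)\ge F_P(u;z)$.

\emph{Step 3. Upper bound.} Let $u\in C_c^\infty(B)$ and $q\in C(\overline P)$. Choose fields $v_i$ admissible in \eqref{eq:m} that equal $v_0$ outside a compact set. Extend $v_i$ to $H^1(\R^3)$ with divergence $1/|D_i|$ in $D_i$. Let $\chi$ be a smooth cutoff supported in the unit ball and equal to one near the origin. With $\ell=ca^{1/3}/2$, set
\[
w_a(x)=\sum_j\frac{V_j}{a^2}\,\chi\Big(\frac{x-x_j}{\ell}\Big)v_{i(j)}\Big(\frac{x-x_j}{a}\Big),\qquad V_j=\frac{a\,q(x_j)}{m_{i(j)}} .
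\]
The summands have disjoint supports. The sequence $w_a$ is bounded in $L^2$ and is $O(\ell)$ in $L^1$, so $w_a\wto0$. By scaling, the sum of its shear, kinetic and gas energies converges to $\sum_i\int_Pn_iq^2\mathcal E_i(v_i)/m_i^2$.

For small $a$, the function $d_a=\one_{P\setminus D}\dv w_a$ is supported where the cutoffs vary. It is of size $O(a/\ell^3)=O(1)$, and its integral over $B(x_j,\ell)$ is $-V_j$. Hence $d_a\wto-\gamma q$ in $L^2(P)$. On each droplet, Bogovskii's operator gives $\zeta_a\in H^1_0$ with
\[
\dv\zeta_a=-\gamma q-d_a-c_a,
\]
where the constants $c_a$ tend to zero. Moreover $\zeta_a\wto0$ in $H^1$.

The field $u_a=u+w_a+\zeta_a$ has divergence $\dv u-\gamma q-c_a$ in $P\setminus D$. The shear and gas energies of $u+\zeta_a$ in $P$ are $O(a^2)$. Consequently $\one_{B\setminus D}u_a\wto u$, and $F_a(u_a)$ converges to $F_P(u;z)$ with $\int_PK(\dv u)^2$ replaced by
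\[
\int_P\lambda_e(\dv u-\gamma q)^2+\sum_i\int_Pn_iq^2\,\mathcal E_i(v_i)/m_i^2 .
\]
Let $\mathcal E_i(v_i)\to m_i$ and $q\to K\dv u$ in $L^2$. This expression then tends to $\int_PK(\dv u)^2$.

\emph{Step 4. Conclusion.} The space $C_c^\infty(B)$ is dense in $V_P$. Indeed, after subtracting an $H^1_0(B)$ extension of $u|_H$, we are left with a field in $H_0(\dv;P)$. The minimisers $u_a$ have bounded energy, and the limit problem has a unique minimiser. Steps 2 and 3 identify every weak limit with it.
\end{proof}

The function $m_i$ depends on the shape in an essential way.

\begin{thm}\label{thm:ball}
Let $D_i$ have smooth boundary. Then $1/m_i(z)=\int d\sigma(t)/(t-z)$ for a finite positive measure $\sigma$ on $[0,\infty)$. If $D_i$ is a ball of radius $r$, then
\begin{equation}\label{eq:ball}
\frac1{m_i(z)}=\frac{4\pi r/\rho_e}{\tau_r-z},\qquad\tau_r=\frac{4\mu_e+3\kappa}{\rho_er^2}.
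\end{equation}
Otherwise $\operatorname{supp}\sigma=[0,\infty)$, so $1/m_i$ has no analytic continuation that is real on an interval of positive frequencies.
\end{thm}
\begin{proof}
Let $U=\R^3\setminus\overline{D_i}$ and $\mathcal V=\{v\in H^1(U):\dv v=0\}$. Let $\mathcal A\ge0$ be the operator in the $L^2$ closure of $\mathcal V$ associated with the form $\rho_e^{-1}\big(2\mu_e\int_U|e(v)|^2+\kappa|D_i|^{-1}\Phi(v)^2\big)$. Let $\varphi$ be the capacitary potential of $D_i$, and put $g=-\nabla\varphi\in\mathcal V$. Then $\Phi(v)=\int_Ug\cdot v$ on $\mathcal V$. Therefore
\[
\frac1{m_i(z)}=\max_{v\in\mathcal V}\{2\Phi(v)-\mathcal E_i(v)\}=\rho_e^{-1}\langle(\mathcal A-z)^{-1}g,g\rangle,
\]
which gives $\sigma$. For a centred ball, the unique minimiser in \eqref{eq:m} is radial and hence equals $v_0$. Its energy is $(4\mu_e+3\kappa-\rho_er^2z)/(4\pi r^3)$, which is \eqref{eq:ball}.

Suppose that $\sigma(J)=0$ for a nonempty open interval $J\subset(0,\infty)$. By the spectral theorem, $v(z)=(\mathcal A-z)^{-1}g$ continues across $J$ as an analytic $\mathcal V$-valued function. For $\psi\in\mathcal V$ with $\psi\cdot\nu=0$ on $\partial D_i$,
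\begin{equation}\label{eq:tan}
2\mu_e\int_Ue(v):e(\psi)=\rho_e\int_U(g+zv)\cdot\psi .
\end{equation}
Taking curls of test fields for $\psi$ shows that $\curl v\in L^2(U)$ solves $\mu_e\Delta\curl v+\rho_ez\curl v=0$. For $z\in J$, Rellich's lemma and unique continuation give $\curl v=0$. By analyticity in $z$, the same holds for all $z<0$.

For such $z$ the field $v$ is thus harmonic. The left side of \eqref{eq:tan} vanishes for divergence-free $\psi\in C_c^\infty(U)$, and therefore so does the right side. By density in $L^2$, the right side vanishes for every $\psi$ in \eqref{eq:tan} with bounded support. Hence $\int_Ue(v):e(\psi)=0$ for all these $\psi$.

Since $g\in\mathcal V$, we have $s\,v(-s)\to g$ in $H^1$ as $s\to\infty$. Passing to the limit and integrating by parts gives $\int_{\partial D_i}(\nabla^2\varphi\,\nu)\cdot\psi=0$. By Bogovskii's operator, every smooth tangential field is the trace of such a $\psi$. So $\nabla^2\varphi\,\nu$ is normal. As $\nabla\varphi$ is also normal, $|\nabla\varphi|$ is constant on the connected surface $\partial D_i$. Reichel's theorem \cite{Re} states that a smooth bounded domain with connected exterior and this property is a ball.
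\end{proof}

\begin{rem}\label{rem:S}
The number $\sqrt{\tau_r}$ is the resonant frequency found in \cite{MBT,LLZ}. For one radius and constant $n$, formula \eqref{eq:K} is negative exactly when
\[
\tau_r<\omega^2<\tau_r+4\pi nr\lambda_e/\rho_e .
\]
Every $\gamma\in\mathcal S$ equals $\sum_in_i/m_i$ for suitable radii and constant densities $n_i$.
\end{rem}

\section{Realisation of negative elastic materials}

We now state the main result. The host and the constants of Section 3.1 are arbitrary but fixed.

\begin{thm}\label{thm:main}
Let $\eta\in(0,1)$, let $\omega_1,\dots,\omega_L>0$ be distinct, and let $(C_l,\rho_l)$ be a target that is well posed at $\omega_l$, for each $l$. There is a sequence of bubbly composites with spherical bubbles and $a\to0$, whose droplets satisfy
\[
P_n\subset t_n\Omega,\qquad|P_n|\le\eta|t_n\Omega|,\qquad t_n\to1,
\]
with the following property.

For each $l$ and each incident wave at frequency $\omega_l$, the scattering problem for $(C_l,\rho_l)$ has a unique solution $u_*$. For large $n$, problem \eqref{eq:sys} has a unique solution $u_n$, and
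\[
\one_{\R^3\setminus P_n}u_n\to\vartheta u_*\quad\text{in }\mathcal D'(\R^3).
\]
Here $\vartheta$ is the limiting volume fraction of the host. It equals $1$ outside $\Omega$ and is a constant in $(1-\eta,1)$ on $\Omega$. In particular, $u_n\to u_*$ in $C^\infty_{\rm loc}(\R^3\setminus\overline\Omega)$, and the pressure and shear far-field patterns converge.
\end{thm}

We first homogenise an array of droplets. Let $O\subset\Omega$ be an open box, let $Q\Subset Y$, and let $\gamma\in\mathcal S$. Place a droplet $\eps(k+Q)$ in every cell $\eps(k+Y)\subset O$, $k\in\mathbb Z^3$. Fill it with the fluid of Theorem \ref{thm:cloud}, with one of the two moduli
\[
\text{type I:}\quad\frac1K=\frac1{\lambda_e}+\gamma(z),\qquad\qquad\text{type II:}\quad\frac1K=\frac1{\lambda_e}+\frac{\gamma(z)}{\eps^2}.
\]
In type I, $Q$ is an ellipsoid. In type II, $Q$ is a box with half-lengths $h_i$ along orthonormal vectors $r_i$. Let $G_\eps(z)f=\one_Hu$, where $u$ minimises $F_P(u;z)-2\int_Hf\cdot u$. Write $T(\zeta)=\tan\sqrt\zeta/\sqrt\zeta$.

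\begin{prop}\label{prop:array}
For $z<0$, the operators $G_\eps(z)$ converge weakly to $\vartheta\Lc[C,\rho,z]^{-1}\vartheta$. Outside $O$ we have $(C,\rho,\vartheta)=(C_0,\rho_0\bI,1)$. In $O$ we have $\vartheta=1-|Q|$ and
\begin{align}
\text{type I:}\quad&C=C^Q+\frac{b_Q\otimes b_Q}{\beta_Q+|Q|/K},\qquad\rho=(\vartheta\rho_0+|Q|\rho_e)\bI,\label{eq:I}\\
\text{type II:}\quad&C=C^Q,\qquad\rho=\vartheta\rho_0\bI+|Q|\rho_e\sum_{i=1}^3T\big(h_i^2\rho_ez\gamma(z)\big)\,r_i\otimes r_i,\label{eq:II}
\end{align}
where $\beta_Q>0$ depends only on $Q$ and $C_0$. The same holds for finitely many disjoint boxes $O$, each with its own $Q$, $\gamma$ and type.
\end{prop}
\begin{proof}
The argument is local, so we consider one box. Let $s=-z$, and let $u_\eps$ have bounded energy. Extend $u_\eps|_H$ into each droplet by the rescaled extension operator of the cell, which preserves rigid motions and controls the $L^2$ norm of the symmetric gradient \cite[Chapter I]{OSY}. The extensions $\tilde u_\eps$ are bounded in $H^1_0(B)$. Along a subsequence, $\tilde u_\eps\wto u$.

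Let $\mathcal U_\eps f(x,y)=f(\eps k+\eps y)$ for $x$ in a complete cell $\eps(k+Y)$, and let $\mathcal U_\eps f=0$ otherwise. By the unfolding theorem \cite{CDG}, along a further subsequence,
\[
\mathcal U_\eps\tilde u_\eps\to u\ \text{ in }L^2(O;H^1(Y)),\qquad\mathcal U_\eps\nabla\tilde u_\eps\wto\nabla u+\nabla_yu_1,\qquad u_1\in L^2(O;H^1_{\rm per}(Y)).
\]
On $\partial Q$, the field $v_\eps=\mathcal U_\eps u_\eps|_{O\times Q}$ has the same normal trace as $\mathcal U_\eps\tilde u_\eps$. The energy of the droplets is
\[
\int_O\int_Q\big(\eps^{-2}K(\dv_yv_\eps)^2+s\rho_e|v_\eps|^2\big).
\]
We may therefore assume that $v_\eps\wto v$ in $L^2(O;H(\dv;Q))$, with $v\cdot\nu=u(x)\cdot\nu$ on $\partial Q$.

In type I we get $\dv_yv=0$, and hence $\int_Qv\,dy=|Q|u(x)$. Also
\[
\eps^{-1}\int_Q\dv_yv_\eps\,dy=\int_Q\mathcal U_\eps\dv\tilde u_\eps\,dy\wto\int_Q(\dv u+\dv_yu_1)\,dy .
\]
Jensen's inequality and lower semicontinuity show that the lower limit of the total energy is at least $\int_B(Ce(u):e(u)+s\rho u\cdot u)$. Here $\rho$ is as in \eqref{eq:I}, and in $O$
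\begin{equation}\label{eq:cellI}
CE:E=\min_{v\in H^1_{\rm per}(Y)}\Big\{\int_{Y\setminus Q}C_0(E+e(v)):(E+e(v))+\frac K{|Q|}V^2\Big\},\qquad V=\int_Q\tr(E+e(v)).
\end{equation}
In type II we have $\eps^{-2}K\to1/\gamma$. The same lower bound holds with $C=C^Q$ and
\begin{equation}\label{eq:cellII}
s\rho U\cdot U=s\vartheta\rho_0|U|^2+\min_{v\cdot\nu=U\cdot\nu}\int_Q\big(\gamma^{-1}(\dv v)^2+s\rho_e|v|^2\big),\qquad U\in\R^3 .
\end{equation}

For the upper bound, let $v_E$ be a minimiser of \eqref{eq:cellI} in type I and of \eqref{eq:CQ} in type II, chosen linearly in $E$. By Bogovskii's operator we may take its divergence constant in $Q$. Let $\psi_U=0$ in type I. In type II, let $\psi_U$ be the minimiser of \eqref{eq:cellII} minus $U$, extended by zero to $Y$ and then periodically. For $u\in C_c^\infty(B)$ and a cutoff $\chi\in C_c^\infty(O)$, use
\[
u_\eps(x)=u(x)+\chi(x)\big[\eps v_{e(u)(x)}(x/\eps)+\psi_{u(x)}(x/\eps)\big].
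\]
By periodic averaging, its energy converges to the lower bound as $\eps\to0$ and then $\chi\uparrow1$. Along both the general sequence and this one, $\one_Hu_\eps\wto\vartheta u$. The minimisers therefore converge as asserted.

It remains to evaluate the cell problems. At the minimiser of \eqref{eq:CQ} we have the Biot--Willis identity \cite{BW}
\[
V=\tr E-C_0^{-1}\bI:\int_{Y\setminus Q}C_0(E+e(v))=\tr E-C_0^{-1}\bI:C^QE=b_Q:E .
\]
The linear part of $V$ is a nonzero bounded functional of $v|_{Y\setminus Q}$ that vanishes on constants. So the minimum of the integral in \eqref{eq:cellI} at prescribed $V$ is $C^QE:E+(V-b_Q:E)^2/\beta_Q$, for some $\beta_Q>0$. Minimising over $V$ gives \eqref{eq:I}.

In \eqref{eq:cellII}, use coordinates $y_i$ centred in $Q$ along the $r_i$, and put $k^2=s\rho_e\gamma$. The minimiser for $U=r_i$ is $r_i\cosh(ky_i)/\cosh(kh_i)$. These three fields are orthogonal for the energy, and their energies are $s\rho_e|Q|\tanh(kh_i)/(kh_i)$. This gives \eqref{eq:II}.
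\end{proof}

Next we combine $27$ arrays. Their shapes depend only on the host and on $\eta$. Let $Q_1,\dots,Q_{21}$ be the ellipsoids of Lemma \ref{lem:ell}, used with type I. Choose unit vectors $r_{22},\dots,r_{27}$ such that the $r_j\otimes r_j$ form a basis of $\Sym$. For $22\le j\le27$, let $Q_j\Subset Y$ be a box with half-lengths $(4h,h,h)$ and long axis $r_j$, used with type II. Take $h$ so small that $|Q_j|<\eta$. From now on, $\vartheta=1-\frac1{27}\sum_j|Q_j|$ on $\Omega$ and $\vartheta=1$ elsewhere.

\begin{prop}\label{prop:law}
Let $z_1,\dots,z_L>0$ be distinct. Let $(C_l,\rho_l)$ be targets taking finitely many values, with every value of $C_l$ regular. There are coefficients $C(z),\rho(z)$ with the following properties.
\begin{itemize}
\item[(a)] They are analytic, with values in $L^\infty$, on $\C\setminus[0,\infty)$ and near each $z_l$. They are real and symmetric for real $z$ in this set.
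\item[(b)] $(C(z_l),\rho(z_l))=(C_l,\rho_l)$ for each $l$.
\item[(c)] $\Lc[C(z),\rho(z),z]$ is invertible for $z\notin[0,\infty)$, and $\vartheta\Lc[C(z),\rho(z),z]^{-1}\vartheta$ is attainable.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1. The laminate.} Take $\gamma_1,\dots,\gamma_{27}\in\mathcal S$. Divide a box in $\Omega$ into layers of equal thickness orthogonal to $e_3$, and fill them cyclically with the $27$ arrays. Let first $a\to0$, then $\eps\to0$, and finally let the layer thickness tend to zero. In the last limit the densities and host fractions converge weakly to their means, and the solutions converge strongly in $L^2$. By Theorem \ref{thm:cloud}, Remark \ref{rem:S}, Proposition \ref{prop:array} and Lemmas \ref{lem:real}(i) and \ref{lem:lam}, the limiting response is attainable.

By \eqref{eq:rank}, \eqref{eq:I} and \eqref{eq:II}, its coefficients in the box satisfy
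\begin{align}
W(C(z))&=W_0+\frac1{27}\sum_{j=1}^{21}\frac{b'_{Q_j}\otimes b'_{Q_j}}{\beta_j+|Q_j|\gamma_j(z)},\label{eq:lawC}\\
\rho(z)&=\bar\rho\,\bI+\frac{\rho_e|Q_{22}|}{27}\sum_{j=22}^{27}\big[T(16\zeta_j)\,r_j\otimes r_j+T(\zeta_j)(\bI-r_j\otimes r_j)\big],\label{eq:lawrho}
\end{align}
where $\zeta_j=h^2\rho_ez\gamma_j(z)$. The tensor $W_0$ and the real numbers $\beta_j,\bar\rho$ do not depend on $z$ or on the $\gamma_j$.

\emph{Step 2. Complex frequencies.} Let $s=-z$ have argument $\phi\in(-\pi,\pi)$, and let $\mathcal K$ be the convex cone generated by $1$ and $s$. Each $\gamma_j(z)$ lies in the complex conjugate cone. So the coefficient of $b_Q\otimes b_Q$ in \eqref{eq:I} lies in $\mathcal K$. The expansion $T(\zeta)=\sum_{k\ge0}2/((k+\frac12)^2\pi^2-\zeta)$ shows that $s\,T(h_i^2\rho_ez\gamma(z))$ lies in $\mathcal K$ as well.

After multiplication by $e^{-\mathrm i\phi/2}$, the tensor of each layer and $s$ times its density therefore have positive definite real parts. In particular, the layer equations of Lemma \ref{lem:lam} are uniquely solvable and depend analytically on $z$. They give $CE:\overline E=\frac1{27}\sum_jC_jE_j:\overline{E_j}$, so $C(z)$ inherits this positivity. Thus $C(z)$ and $\rho(z)$ are analytic on $\C\setminus[0,\infty)$ and satisfy \eqref{eq:lawC}--\eqref{eq:lawrho} there. The operator $\Lc$ is invertible there by the Lax--Milgram lemma.

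\emph{Step 3. Constant targets.} Expand $W(C_l)-W_0$ in the basis of Lemma \ref{lem:ell}. Then \eqref{eq:lawC} prescribes a value $\gamma_j(z_l)\in\R\cup\{\infty\}$ for each $j\le21$. The value $\infty$ occurs when the corresponding coordinate is zero.

For the density, restrict $\sqrt{\zeta_j}$ to $(\pi/8,3\pi/8)$. On this interval $T(\zeta_j)$ is bounded, while $t_j=T(16\zeta_j)$ increases from $-\infty$ to $+\infty$. As a function of $(t_j)\in\R^6$, the right side of \eqref{eq:lawrho} is a linear isomorphism onto $\Sym$ plus a bounded continuous map. By Brouwer's theorem it takes the value $\rho_l$. This prescribes finite values $\gamma_j(z_l)$ for $j\ge22$.

Lemma \ref{lem:int} provides functions $\gamma_j$ with all the prescribed values. The right sides of \eqref{eq:lawC} and \eqref{eq:lawrho} are then analytic near each $z_l$. So is $C(z)$, by \eqref{eq:W} and the regularity of $C_l$. This proves (a) and (b) for constant targets.

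\emph{Step 4. Targets with finitely many values.} Partition $\Omega$ into finitely many measurable sets on which all targets are constant. On each set use the law from Step 3. Approximate the sets in measure by disjoint finite unions of boxes in $\Omega$, and leave the host in the remainder. Step 1 applies simultaneously to these boxes. For $z<0$ the resulting coefficients are uniformly bounded and positive, and they converge in measure. The solutions thus converge in $H^1_0(B)$, and Lemma \ref{lem:real}(i) gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $z_l=\omega_l^2$ and $G_l^*=\vartheta\Lc[C_l,\rho_l,z_l]^{-1}\vartheta$.

\emph{Step 1. Real frequencies.} We claim that there are composites as in the definition of attainability, and numbers $t_n\to1$, such that $t_n^2z_l$ is not an eigenvalue of the $n$th composite and
\begin{equation}\label{eq:Gconv}
\|G_n(t_n^2z_l)-G_l^*\|_*\to0\qquad(l=1,\dots,L).
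\end{equation}
Each target is a uniform limit of targets as in Proposition \ref{prop:law}. Invertibility is stable under such approximation, and the inverses converge in norm. By a diagonal argument, it suffices to prove the claim for these special targets.

Let $G$ be the attainable family of Proposition \ref{prop:law}. By the identity theorem, its analytic extension is $\vartheta\Lc[C(z),\rho(z),z]^{-1}\vartheta$ on all of $\C\setminus[0,\infty)$. By (a), (b) and well-posedness, $G$ continues analytically across an interval around each $z_l$. It is self-adjoint on these intervals, and $G(z_l)=G_l^*$. Lemma \ref{lem:real}(ii) shows that
\[
\sum_l\|G_n(t^2z_l)-G(t^2z_l)\|_*\to0\quad\text{in measure for $t$ near $1$.}
\]
The spectra are countable, so we may select $t_n\to1$ as claimed.

\emph{Step 2. Dirichlet-to-Neumann maps.} Fix $l$ and write $z=t_n^2z_l$. Choose a spherical shell $\Sigma\subset B\setminus\overline\Omega$ adjacent to $\partial B$. Take it so thin that the Dirichlet problem for the host in $\Sigma$ is coercive near $z_l$. For $g\in H^{1/2}(\partial B)$, solve this problem with data $g$ on $\partial B$ and zero on the inner sphere. Multiply the solution by a fixed cutoff that is one near $\partial B$ and zero near the inner sphere, and call the result $U_zg$. Set
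\[
f_zg=\dv(C_0e(U_zg))+z\rho_0U_zg\in C_c^\infty(\Sigma).
\]
By interior regularity, $f_z:H^{1/2}(\partial B)\to X$ is bounded and depends continuously on $z$.

The Dirichlet problem for the $n$th composite with data $g$ has a unique solution $u$, and
\begin{equation}\label{eq:rep}
\one_Hu=U_zg+G_n(z)f_zg .
\end{equation}
By Green's formula, its traction $\Lambda_ng$ on $\partial B$ is given, in bilinear notation, by
\begin{equation}\label{eq:DtN}
\langle\Lambda_ng,g'\rangle=\int_\Sigma\big(C_0e(U_zg):e(U_zg')-z\rho_0U_zg\cdot U_zg'\big)-\int_BG_n(z)f_zg\cdot f_zg' .
\end{equation}
The same formulas hold for the target, with $z_l$, $G_l^*$ and $\vartheta u$ in place of $z$, $G_n(z)$ and $\one_Hu$. Denote its map by $\Lambda_*$. By \eqref{eq:Gconv}, $\Lambda_n\to\Lambda_*$ in norm from $H^{1/2}(\partial B)$ to $H^{-1/2}(\partial B)$. Formula \eqref{eq:DtN} also shows that $\Lambda_*$ is real, symmetric, and coercive up to a compact operator.

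\emph{Step 3. Scattering.} Let $\Lambda^{\rm ext}(z)$ map boundary data to the traction on $\partial B$ of the outgoing host solution outside $B$. We use three standard facts; see \cite{BP}. This operator is continuous in $z>0$. Its negative is coercive up to a compact operator. By Rellich's lemma, $\operatorname{Im}\langle\Lambda^{\rm ext}g,\bar g\rangle=0$ only if $g=0$.

It follows that $\Lambda_*-\Lambda^{\rm ext}(z_l)$ is Fredholm of index zero and injective, hence invertible. Scattering of the wave $u_n^i(x)=u^i(t_nx)$ at frequency $t_n\omega_l$ is equivalent to
\[
\big(\Lambda_n-\Lambda^{\rm ext}(z)\big)g_n=(C_0e(u_n^i))\nu-\Lambda^{\rm ext}(z)u_n^i\qquad\text{on }\partial B,
\]
where $g_n$ is the trace of the total field. The target satisfies the limiting equation. Both equations are uniquely solvable for large $n$, and $g_n$ converges in $H^{1/2}$ to the trace of $u_*$.

The total fields therefore converge in $H^1$ on bounded subsets of $\R^3\setminus B$. By \eqref{eq:rep} and \eqref{eq:Gconv}, the host displacements converge to $\vartheta u_*$ in $X'$. Interior regularity gives smooth convergence on a sphere inside $\Sigma$, and coercivity then gives $H^1$ convergence between this sphere and $\partial B$. So the convergence holds in $\mathcal D'(\R^3)$.

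Finally, dilate the $n$th composite by $t_n$, leaving the material constants unchanged. The substitution $x\mapsto x/t_n$ turns our solution into the solution at frequency $\omega_l$ with incident wave $u^i$. The dilation is the same for all $l$, and it preserves the distributional limit. Outside $\overline\Omega$, elliptic regularity gives smooth convergence. The far fields converge by their integral representation on a large sphere.
\end{proof}

\begin{rem}
The well-posedness hypothesis admits negative definite targets. Let $\Omega$ be a Lipschitz domain, and let $C_*=-c\,\widetilde C$ in $\Omega$, with $\widetilde C$ positive definite. We argue by T-coercivity \cite{BCC}. Let $\Pi$ project onto rigid motions in $\Omega$, and let $\mathcal R:H^1(\Omega)\to H^1_0(B)$ be an extension operator. The map
\[
Ju=u-2\mathcal R\big(u|_\Omega-\Pi(u|_\Omega)\big)
\]
is an involution of $H^1_0(B)$, and $e(Ju)=-e(u)$ in $\Omega$. By Korn's and Young's inequalities, the form $\int_BC_*e(u):e(Ju)$ is coercive when $c$ is large. Then $\Lc[C_*,\rho_*,0]$ is invertible. By the analytic Fredholm theorem, the target is well posed at all frequencies outside a discrete set, for every bounded symmetric $\rho_*$. In particular, Theorem \ref{thm:main} realises solids whose bulk modulus, shear modulus and density are all negative.
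\end{rem}

\section{Concluding remarks}

The Minnaert resonance of spherical bubbles in a soft solid, combined with one ordinary host, generates every well-posed local, reciprocal and lossless elastic medium at finitely many frequencies. The $27$ droplet shapes are independent of the target, which enters the effective law only through the radii and number densities of the bubbles.

The results are qualitative. The three length scales are separated by successive limits, and we obtain no rate of convergence. Inside the composite, the real-frequency convergence is proved only in the sense of distributions. The dilations $t_n$, which keep the prescribed frequencies away from the many internal eigenfrequencies, are selected by a measure argument. For nonspherical bubbles we have identified the effective law off the real axis only. Quantitative designs, and the behaviour of nonspherical clouds at real frequencies, remain to be studied.

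\begin{thebibliography}{99}
\bibitem{ACCS} H. Ammari, D. P. Challa, A. P. Choudhury and M. Sini, The equivalent media generated by bubbles of high contrasts: volumetric metamaterials and metasurfaces, arXiv:1811.02912.
\bibitem{AFG} H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee and H. Zhang, Minnaert resonances for acoustic waves in bubbly media, Ann. Inst. H. Poincar\'e C 35 (2018).
\bibitem{AFL} H. Ammari, B. Fitzpatrick, H. Lee, S. Yu and H. Zhang, Double-negative acoustic metamaterials, Quart. Appl. Math. 77 (2019).
\bibitem{AFJL} H. Ammari, X. Fu, W. Jing and H. Li, Minnaert resonances and higher-order acoustic modes for bubbles in a viscous fluid with surface tension, arXiv:2606.21070.
\bibitem{AZ} H. Ammari and H. Zhang, Effective medium theory for acoustic waves in bubbly fluids near Minnaert resonant frequency, SIAM J. Math. Anal. 49 (2017).
\bibitem{AGMR} A. \'Avila, G. Griso, B. Miara and E. Rohan, Multiscale modeling of elastic waves: theoretical justification and numerical simulation of band gaps, Multiscale Model. Simul. 7 (2008).
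\bibitem{BW} M. A. Biot and D. G. Willis, The elastic coefficients of the theory of consolidation, J. Appl. Mech. 24 (1957).
\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel and P. Ciarlet Jr., T-coercivity for scalar interface problems between dielectrics and metamaterials, ESAIM Math. Model. Numer. Anal. 46 (2012).
\bibitem{BP} J. H. Bramble and J. E. Pasciak, A note on the existence and uniqueness of solutions of frequency domain elastic wave problems: a priori estimates in $H^1$, J. Math. Anal. Appl. 345 (2008).
\bibitem{CMPT} R. E. Caflisch, M. J. Miksis, G. C. Papanicolaou and L. Ting, Effective equations for wave propagation in bubbly liquids, J. Fluid Mech. 153 (1985).
\bibitem{CS} M. Camar-Eddine and P. Seppecher, Determination of the closure of the set of elasticity functionals, Arch. Ration. Mech. Anal. 170 (2003).
\bibitem{CGLL} B. Chen, Y. Gao, Y. Li and H. Liu, Resonant modal approximation of time-domain elastic scattering from nano-bubbles in elastic materials, arXiv:2210.15352.
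\bibitem{CDG} D. Cioranescu, A. Damlamian and G. Griso, The periodic unfolding method in homogenization, SIAM J. Math. Anal. 40 (2008).
\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, Coll\`ege de France Seminar, Vol. II, Pitman, 1982.
\bibitem{DLL} Y. Deng, H. Li and H. Liu, Spectral properties of Neumann--Poincar\'e operator and anomalous localized resonance in elasticity beyond quasi-static limit, arXiv:1908.05064.
\bibitem{Ding} Y. Ding, Z. Liu, C. Qiu and J. Shi, Metamaterial with simultaneously negative bulk modulus and mass density, Phys. Rev. Lett. 99 (2007), 093904.
\bibitem{Es} J. D. Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems, Proc. Roy. Soc. London A 241 (1957).
\bibitem{FM} G. A. Francfort and F. Murat, Homogenization and optimal bounds in linear elasticity, Arch. Ration. Mech. Anal. 94 (1986).
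\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.
\bibitem{GU} G. C. Gaunaurd and H. \"Uberall, Resonance theory of the effective properties of perforated solids, J. Acoust. Soc. Am. 71 (1982).
\bibitem{Ler} V. Leroy, A. Bretagne, M. Fink, H. Willaime, P. Tabeling and A. Tourin, Design and characterization of bubble phononic crystals, Appl. Phys. Lett. 95 (2009).
\bibitem{LLZ} H. Li, H. Liu and J. Zou, Minnaert resonances for bubbles in soft elastic materials, SIAM J. Appl. Math. 82 (2022), 119--141.
\bibitem{LX} H. Li and L. Xu, Resonant modes of two hard inclusions within a soft elastic material and their stress estimate, arXiv:2407.19769.
\bibitem{LS} L. Li and M. Sini, High-contrast transmission resonances for the Lam\'e system, arXiv:2601.10290.
\bibitem{Lo} L. H. Loomis, A note on the Hilbert transform, Bull. Amer. Math. Soc. 52 (1946).
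\bibitem{MBT} E. Meyer, K. Brendel and K. Tamm, Pulsation oscillations of cavities in rubber, J. Acoust. Soc. Am. 30 (1958).
\bibitem{Mi02} G. W. Milton, The Theory of Composites, Cambridge University Press, 2002.
\bibitem{Mi10} G. W. Milton, Realizability of metamaterials with prescribed electric permittivity and magnetic permeability tensors, New J. Phys. 12 (2010).
\bibitem{MC} G. W. Milton and A. V. Cherkaev, Which elasticity tensors are realizable?, J. Eng. Mater. Technol. 117 (1995).
\bibitem{MS} G. W. Milton and P. Seppecher, Realizable response matrices of multiterminal electrical, acoustic, and elastodynamic networks at a given frequency, arXiv:0712.1066.
\bibitem{M} M. Minnaert, On musical air-bubbles and the sounds of running water, Philos. Mag. 16 (1933).
\bibitem{OSY} O. A. Oleinik, A. S. Shamaev and G. A. Yosifian, Mathematical Problems in Elasticity and Homogenization, North-Holland, 1992.
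\bibitem{Re} W. Reichel, Radial symmetry for elliptic boundary-value problems on exterior domains, Arch. Ration. Mech. Anal. 137 (1997).
\bibitem{WLZ} Y. Wu, Y. Lai and Z.-Q. Zhang, A dynamical effective medium theory for elastic metamaterials, arXiv:0707.1071.
\bibitem{Zh} V. V. Zhikov, On an extension of the method of two-scale convergence and its applications, Sb. Math. 191 (2000).
\end{thebibliography}

\end{document}
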